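# Passage times of γ-reflected fractional Brownian motion: a short proof by scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashorva and Ji proved that the first and last passage times of a γ-reflected fractional Brownian motion over a high level, given that the level is reached, are asymptotically Gaussian and completely dependent. The known proofs divide one exact tail asymptotic by another, and obtain both by the double-sum method. We give a short proof that computes neither. Self-similarity and a one-dimensional change of measure show that every limit law of the passage time, divided by a Gaussian density, is translation invariant.

## 1. The theorem and its history

Let $X$ be a standard fractional Brownian motion with Hurst index $H\in(0,1)$. That is, $X$ is a continuous centred Gaussian process with $X(0)=0$ and $\mathbb E(X(t)-X(s))^2=|t-s|^{2H}$. Fix $c>0$ and $\gamma\in(0,1)$, and put

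$$W(t)=X(t)-ct-\gamma\inf_{0\le s\le t}\bigl(X(s)-cs\bigr),$$

$$\tau_1(u)=\inf\{t\ge0:W(t)>u\},\qquad \tau_2(u)=\sup\{t\ge0:W(t)>u\},$$

$$t_0=\frac{H}{c(1-H)},\qquad A(u)=\frac{H^{H+1/2}}{(1-H)^{H+1/2}c^{H+1}}\,u^H .$$

**Theorem** (Hashorva and Ji [5, Theorem 1.1]). *Conditionally on $\tau_1(u)<\infty$, as $u\to\infty$,*

$$\left(\frac{\tau_1(u)-t_0u}{A(u)},\ \frac{\tau_2(u)-t_0u}{A(u)}\right)\xrightarrow{\ d\ }(\mathcal N,\mathcal N),$$

*where $\mathcal N$ is a standard normal variable.*

### Previous proofs

For $\gamma=0$, the Gaussian limits are due to Hüsler and Piterbarg [8] and Hüsler and Zhang [9].

For $\gamma\in(0,1)$, the proof in [5] writes the conditional distribution function as a ratio. The denominator is the ruin probability, whose exact asymptotics were found by Hashorva, Ji and Piterbarg [6]. The numerator requires a further theorem on non-homogeneous Gaussian fields [5, Theorem 2.1], proved by the double-sum method. The argument also uses a two-parameter Pickands–Piterbarg lemma, Piterbarg's inequality, and the existence of finite positive Pickands and Piterbarg constants. These constants cancel in the ratio.

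Dębicki, Hashorva and Liu [2] extended the theorem to a class of Gaussian processes with stationary increments, using a uniform double-sum method. Liu, Hashorva and Ji [12] treated horizons depending on $u$, with the theorem as an input. I know of no earlier proof that avoids exact asymptotics.

### What is new

The contribution is a new proof, valid for all $H,\gamma\in(0,1)$ and $c>0$. It uses none of the results just listed, and it has three steps.

1. Given ruin, all exceedances lie in one short cluster (Lemma 1).
2. Raising the normalised level from $v$ to $v+x/v$ multiplies exceedance probabilities by at least $e^{-x}$, up to a negligible error (Lemma 2).
3. By self-similarity, moving the cluster is the same as changing the level. This gives tightness and identifies the limit (Section 5).

The third step replaces the double-sum computation. The method does not give the exact asymptotics in [5, 6], nor the extension in [2] to processes that are not self-similar.

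Several devices are borrowed. The reduction in Section 2 comes from [6, 7]. Bounding two simultaneous exceedances through their sum is standard, and the net argument in Lemma 1 is a crude form of Piterbarg's inequality; see [13] for both. Gaussian shifts are a classical tool [11], used for Pickands constants in [4]. The logarithmic time scale is Lamperti's [10].

### Tools

Besides self-similarity, we use three textbook facts. Write $\Psi(v)=\mathbb P(\mathcal N>v)$, so that $\Psi(v)\sim e^{-v^2/2}/(v\sqrt{2\pi})$. Call a family of events *negligible* if its probability is $o(\Psi(v))$ as $v\to\infty$.

**(F1) The Borell–TIS inequality** [1, Theorem 2.1.1]. Let $G$ be a centred Gaussian process on a subset of $\mathbb R^n$, with continuous and almost surely bounded paths. Let $\sigma^2=\sup\operatorname{Var}G$. Then $m=\mathbb E\sup G$ is finite, and $\mathbb P(\sup G>m+x)\le e^{-x^2/(2\sigma^2)}$ for $x>0$. In particular, $\{\sup|G|>v\}$ is negligible if $\sigma<1$.

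**(F2) Paths.** Almost surely, $X$ is Hölder continuous of order $H/2$ on $[0,2]$, and $t^{-1}\sup_{[0,t]}|X|\to0$ as $t\to\infty$. The first statement follows from Kolmogorov's criterion. The second follows from

$$\sum_{n\ge0}2^{-n}\,\mathbb E\sup_{[0,2^n]}|X|=\sum_{n\ge0}2^{-n(1-H)}\,\mathbb E\sup_{[0,1]}|X|<\infty .$$

**(F3) Exponential tilting.** Suppose a process $Y$ and a standard normal variable $N$ are jointly Gaussian. Under the measure $e^{\theta N-\theta^2/2}\,d\mathbb P$, the process $Y$ has the law that $Y+\theta\operatorname{Cov}(Y,N)$ has under $\mathbb P$.

## 2. Normalisation

Put $\kappa=H(1-H)$. Let

$$\ell(r)=1-H+Hr$$

be the tangent to the concave function $r^H$ at $r=1$. For $p=(s,t)$ in $D=\{(s,t):0\le s\le t\}$, define

$$r(p)=t-\gamma s,\qquad \xi(p)=X(t)-\gamma X(s),\qquad Y(p)=\frac{\xi(p)}{\ell(r(p))}.$$

The field $Y$ is continuous and vanishes at $(0,0)$. It tends to $0$ at infinity, by (F2) and because $r(p)\ge(1-\gamma)t$. At $p_0=(0,1)$ we have $Y(p_0)=X(1)$.

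For $v>0$ let

$$\mathcal E_v=\{p\in D:Y(p)>v\},\qquad \psi(v)=\mathbb P(\mathcal E_v\ne\emptyset),\qquad \mathbb P_v=\mathbb P(\,\cdot\mid\mathcal E_v\ne\emptyset).$$

Since $\psi(v)\ge\mathbb P(X(1)>v)=\Psi(v)$, negligible events have $\mathbb P_v$-probability tending to $0$.

Let $T_1$ and $T_2$ be the infimum and supremum of the $t$-coordinates of the points of $\mathcal E_v$. Under $\mathbb P_v$ we have $0<T_1\le T_2<\infty$.

By the definition of $W$, the inequality $W(t_0ut)>u$ holds exactly when some $p=(s,t)\in D$ satisfies

$$\xi(t_0u\,p)>u+ct_0u\,r(p)=\frac{u}{1-H}\,\ell(r(p)).$$

Take

$$v=\frac{u}{(1-H)(t_0u)^H},\qquad\text{so that}\qquad A(u)=\frac{t_0u}{v\sqrt\kappa}.$$

By self-similarity, the conditional law of $(\tau_1(u),\tau_2(u))$ is the $\mathbb P_v$-law of $t_0u\,(T_1,T_2)$. The theorem is therefore equivalent to the following statement: under $\mathbb P_v$, as $v\to\infty$,

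$$\bigl(v(T_1-1),\,v(T_2-1)\bigr)\xrightarrow{\ d\ }(Z,Z),\qquad Z\sim N(0,1/\kappa).\tag{1}$$

Below, $C$ denotes a constant that depends only on $H$ and $\gamma$ and may change from one occurrence to the next.

## 3. The exceedances form one short cluster

For $p=(s,t)$ and $p'=(s',t')$, put $d(p,p')=\max(s,s',|t-t'|)$. Let $\eta_v=(v^{-1}\log v)^{1/H}$. Since $H<1$, we have $v\eta_v\to0$.

**Lemma 1.** *Fix $\varepsilon>0$ and a neighbourhood $V$ of $p_0$ in $D$. With $\mathbb P_v$-probability tending to $1$:*

- *(a) $\mathcal E_v\subset V$;*
- *(b) $|X(1)/v-1|\le\varepsilon$;*
- *(c) $d(p,p')<\eta_v$ for all $p,p'\in\mathcal E_v$.*

**Proof.** (a) Write $\xi(p)=(1-\gamma)X(t)+\gamma(X(t)-X(s))$. The triangle inequality in $L^2$ and concavity give

$$\|\xi(p)\|_2\le(1-\gamma)t^H+\gamma(t-s)^H\le r(p)^H\le\ell(r(p)).$$

The second inequality is strict unless $s=0$, and the third is strict unless $r(p)=1$. Thus $\operatorname{Var}Y(p)<1$ for $p\ne p_0$. This variance is continuous and tends to $0$ at infinity, so its supremum over $D\setminus V$ is less than $1$. Now apply (F1).

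(b) Let

$$L=\sup_{0\le t<t'\le2}\frac{|X(t')-X(t)|}{(t'-t)^{H/2}}.$$

This is finite by (F2), and the normalised increments have variance at most $2$. So $\{L>2v\}$ is negligible by (F1). If $L\le2v$ and $p=(s,t)\in\mathcal E_v$ with $t\le2$, then

$$X(1)/v\ge\ell(r(p))-2|t-1|^{H/2}-2s^{H/2}.$$

The right side tends to $1$ as $p\to p_0$, so (a) gives the lower bound. The upper bound holds because $\{X(1)>(1+\varepsilon)v\}$ is negligible.

(c) By (a) we may work in $V=[0,\delta]\times[1-\delta,1+\delta]$, where $\delta\le1/4$ is chosen below. For $p,p'\in V$ put

$$\bar r=\frac{r(p)+r(p')}2,\qquad G(p,p')=\frac{\xi(p)+\xi(p')}{2\bar r^{H}}.$$

Since $\ell$ is affine and $\ell(\bar r)\ge\bar r^H$, we have $G(p,p')>v$ whenever $p,p'\in\mathcal E_v$.

To bound the variance of $G$, let $U$ take the values $t,t'$ with probability $1/2$ each. Let $S$ take the values $0,s,s'$ with probabilities $1-\gamma,\gamma/2,\gamma/2$. Let $U^*,S^*$ be copies of $U,S$, with all four variables independent, and write $\langle\cdot\rangle$ for the average over them. Then $\bar r^HG=\langle X(U)-X(S)\rangle$, and the covariance of $X$ gives

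$$\bar r^{2H}\operatorname{Var}G=\bigl\langle|U-S|^{2H}\bigr\rangle-\tfrac12\bigl\langle|U-U^*|^{2H}\bigr\rangle-\tfrac12\bigl\langle|S-S^*|^{2H}\bigr\rangle .$$

Write $d=d(p,p')$. The variable $U-S$ lies in $[1/2,5/4]$ and is within $2d$ of its mean $\bar r$. By Taylor's formula, the first term is at most $\bar r^{2H}+Cd^2$. The two subtracted terms add up to at least

$$\tfrac14|t-t'|^{2H}+\tfrac12\gamma(1-\gamma)\bigl(s^{2H}+(s')^{2H}\bigr)\ge\tfrac12\gamma(1-\gamma)\,d^{2H}.$$

Since $d\le2\delta$ and $2H<2$, we can fix $\delta$ and $b>0$ so that

$$\operatorname{Var}G\le1-2b\,d^{2H}\quad\text{on }V^2.\tag{2}$$

Let $K_v=\{(p,p')\in V^2:d(p,p')\ge\eta_v\}$. Divide $\mathbb R^4$ into cubes of side $v^{-4/H}$, and choose a point of $K_v$ in each cube that meets $K_v$. This gives at most $Cv^{16/H}$ points.

On $\{L\le2v\}$, the field $G$ is $(H/2)$-Hölder on $V^2$ with constant $Cv$, because $|X|\le4v$ on $[0,2]$ and $\bar r^{-H}$ is Lipschitz. So $G$ varies by at most $C/v$ within each cube. By (2) and a union bound, for large $v$,

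$$\begin{aligned}
\mathbb P\Bigl(L\le2v,\ \sup_{K_v}G>v\Bigr)&\le Cv^{16/H}\exp\Bigl(-\tfrac12(v-C/v)^2\bigl(1+2b\eta_v^{2H}\bigr)\Bigr)\\
&\le Cv^{16/H}\,e^{-v^2/2-b(\log v)^2}=o(\Psi(v)).
\end{aligned}$$

Since $\{L>2v\}$ is also negligible, (c) follows. ∎

## 4. Changing the level

**Lemma 2.** *For every fixed $x\in\mathbb R$ and any deterministic sets $B_v\subset D$,*

$$\mathbb P\Bigl(\sup_{B_v}Y>v+\frac xv\Bigr)\ge e^{-x}\,\mathbb P\Bigl(\sup_{B_v}Y>v\Bigr)-o(\psi(v)).\tag{3}$$

*Consequently, for $x>0$,*

$$\limsup_{v\to\infty}\frac{\psi(v+x/v)}{\psi(v)}\le e^{-x}.\tag{4}$$

**Proof.** Fix $y>x$ and $\varepsilon>0$. The function $\rho(p)=\operatorname{Cov}(Y(p),X(1))$ is continuous and $\rho(p_0)=1$. Hence $y\rho\ge x$ on some neighbourhood $V$ of $p_0$. By (F3), the left side of (3) is at least

$$\mathbb P\Bigl(\sup_{B_v\cap V}\bigl(Y-y\rho/v\bigr)>v\Bigr)=\mathbb E\Bigl[e^{-yX(1)/v-y^2/(2v^2)};\ \sup_{B_v\cap V}Y>v\Bigr].$$

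Restrict the expectation to the event $|X(1)/v-1|\le\varepsilon$. By Lemma 1(a) and (b), it is at least

$$e^{-y-|y|\varepsilon}\,\mathbb P\Bigl(\sup_{B_v}Y>v\Bigr)-o(\psi(v)).$$

The last probability is at most $\psi(v)$, so letting $\varepsilon\downarrow0$ and $y\downarrow x$ proves (3).

For (4), put $w=v+x/v$, so that $w-x/w\ge v$. Apply (3) to the set $D$ at level $w$, with $-x$ in place of $x$. This gives

$$\psi(v)\ge\psi(w-x/w)\ge(e^x-o(1))\,\psi(w).\qquad ∎$$

## 5. Proof of the theorem

For $p\ne(0,0)$, use the coordinate $z_v(p)=v\log r(p)$. For an interval $I$, put

$$q_v(I)=\mathbb P_v\bigl(z_v(p)\in I\text{ for some }p\in\mathcal E_v\bigr).$$

Let $Z_v=v\log T_1$. By Lemma 1, with $\mathbb P_v$-probability tending to $1$, we have $T_1\ge1/2$, $T_2-T_1\le\eta_v$, and $|r(p)-T_1|\le2\eta_v$ for all $p\in\mathcal E_v$. Therefore

$$\sup_{p\in\mathcal E_v}|z_v(p)-Z_v|\to0\quad\text{and}\quad v(T_2-T_1)\to0\qquad\text{in }\mathbb P_v\text{-probability}.\tag{5}$$

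Since $v(T_1-1)=v(e^{Z_v/v}-1)$, statement (1) will follow once we show that $Z_v$ converges in law to $N(0,1/\kappa)$.

### The scaling identity

Fix $h\in\mathbb R$ and put $a=e^{h/v}$. The dilation $p\mapsto ap$ maps $D$ onto itself and adds $h$ to $z_v$. By self-similarity,

$$\bigl(Y(ap)\bigr)_{p\in D}\ \overset{d}{=}\ \left(\frac{a^H\ell(r(p))}{\ell(a\,r(p))}\,Y(p)\right)_{p\in D}.$$

Moreover, $\ell(ar)=\ell(a)\ell(r)+\kappa(a-1)(r-1)$. Together these give the exact identity

$$\psi(v)\,q_v(I+h)=\mathbb P\Bigl(Y(p)>v+\frac{\Delta_v(z_v(p))}{v}\ \text{ for some }p\text{ with }z_v(p)\in I\Bigr),\tag{6}$$

where, writing $r=e^{z/v}$,

$$\Delta_v(z)=v^2\Bigl(\frac{\ell(a)}{a^H}-1\Bigr)+\frac{\kappa v^2(a-1)(r-1)}{a^H\ell(r)}.\tag{7}$$

The first term of (7) tends to $\kappa h^2/2$, because $\ell(a)/a^H=(1-H)e^{-Hh/v}+He^{(1-H)h/v}$. The second term has the sign of $hz$, and it tends to $\kappa hz$ uniformly for bounded $z$. Thus

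$$\Delta_v(z)\to\frac\kappa2\bigl((z+h)^2-z^2\bigr)\quad\text{uniformly on bounded sets}.\tag{8}$$

### Tightness

Let $h\ne0$, and take $I$ to be the half-line $\{z:hz\ge0\}$. For large $v$, (7) gives $\Delta_v\ge\kappa h^2/4$ on all of $I$. By (6) and (4),

$$\limsup_{v\to\infty}q_v(I+h)\le e^{-\kappa h^2/4}.$$

Using both signs of $h$ together with (5), we obtain

$$\limsup_{v\to\infty}\mathbb P_v(|Z_v|>h+1)\le2e^{-\kappa h^2/4}\qquad(h>0).$$

So the laws of $Z_v$ are tight as $v\to\infty$.

### Identification of the limit

Let $\mu$ be the weak limit of these laws along some sequence $v\to\infty$. Put

$$g(z)=e^{\kappa z^2/2},\qquad \nu(dz)=g(z)\,\mu(dz).$$

We show that the locally finite measure $\nu$ is translation invariant.

Fix $h$. Call a bounded interval $I=(\alpha,\beta]$ *good* if no endpoint of $I$ or of $I+h$ is an atom of $\mu$. This excludes only countably many endpoints. For good $I$, (5) implies $q_v(I)\to\mu(I)$ and $q_v(I+h)\to\mu(I+h)$ along the sequence.

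Take any $x>\sup_{z\in I}\frac\kappa2\bigl((z+h)^2-z^2\bigr)$. By (8), $\Delta_v\le x$ on $I$ for large $v$. Then (6), and (3) with $B_v=\{p:z_v(p)\in I\}$, give

$$q_v(I+h)\ge e^{-x}q_v(I)-o(1).$$

Pass to the limit, and then let $x$ decrease to the supremum. We get

$$\mu(I+h)\ge\mu(I)\,\inf_{z\in I}\frac{g(z)}{g(z+h)}.\tag{9}$$

Now fix $\varepsilon>0$, and cut $I$ into finitely many good intervals $J$ so short that $\log g$ varies by at most $\varepsilon$ on each $J$ and each $J+h$. Applying (9) to $J$ gives $\nu(J+h)\ge e^{-2\varepsilon}\nu(J)$. Summing over $J$ and letting $\varepsilon\downarrow0$, we find

$$\nu(I+h)\ge\nu(I).$$

The same argument, with $(I+h,-h)$ in place of $(I,h)$, gives the reverse inequality. Good intervals determine a locally finite measure, so $\nu$ is invariant under translation by $h$.

Since $h$ was arbitrary, $\nu$ is a multiple of Lebesgue measure. The probability measure $\mu$ therefore has density proportional to $e^{-\kappa z^2/2}$, which means $\mu=N(0,1/\kappa)$. Every subsequential limit equals this law, so $Z_v$ converges to it. This proves (1), and hence the theorem. ∎

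## 6. Two remarks

**The case $\gamma=0$.** Replace $D$ by $\{0\}\times[0,\infty)$. Then $d(p,p')=|t-t'|$, and the term $\frac14|t-t'|^{2H}$ alone gives (2). The rest of the proof is unchanged. It therefore also recovers the Gaussian limits of [8, 9] for fractional Brownian motion with linear drift.

**The gap between the passage times.** Lemma 1(c) gives more than $\tau_2(u)-\tau_1(u)=o(A(u))$. With conditional probability tending to $1$,

$$\tau_2(u)-\tau_1(u)\le t_0u\,\eta_v=O\bigl(u^{2-1/H}(\log u)^{1/H}\bigr).$$

For $H<1/2$, the gap therefore tends to $0$ in conditional probability without any normalisation. For $\gamma=0$, the limit law of the gap is studied by Dębicki and Liu [3].
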